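\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Transfer current in stationary networks without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary ergodic network in $\R^d$, $d\ge2$, whose embedding has finite energy per unit volume and whose effective conductivity is nondegenerate. With no further assumption, we prove that its transfer current, with free or wired boundary conditions, converges almost surely to the differential of Green's function evaluated on the edges of the harmonic embedding.

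In general the convergence holds on average over pairs of edges. For planar networks it holds pointwise. In every dimension we construct a network with unit conductances and bounded range on which pointwise convergence fails.

The scaling limit of the correlations of the random spanning tree follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a connected graph whose edges carry conductances $c(e)>0$. When a unit current is driven between the two ends of an edge $e$, the amount that passes through another edge $e'$ is the transfer current $T(e,e')$. It equals $c(e')$ times the mixed second difference of Green's function along $e$ and $e'$. By a theorem of Burton and Pemantle~\cite{BP}, it is the kernel of the determinantal process formed by the edges of a random spanning tree.

Kassel and Wu~\cite[Theorem~1]{KW} showed that, on graphs of mesh $1/n$ approximating a smooth simply connected domain, $n^dT(e,e')/c(e')$ converges to the differential of Green's function. They assume a mean value property with error $O(1/r)$, the approximation of segments by paths, an expansion of the full-space Green function with error $O(r^{-d})$, and the invariance principle. In their Question~4 they ask whether this approach can reach percolation clusters and random conductances.

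We remove all four assumptions for networks with a stationary ergodic law. We keep only the standard conditions under which the limit is defined: the embedding has finite energy per unit volume, and the effective conductivity $a$ is positive definite. Degrees, edge lengths, conductances and resistances may be unbounded, and no mixing, isoperimetry or negative moment is assumed. For edges near $nz$ and $nw$ in the dilated domain $nD$, the formula is
\begin{equation}\label{main}
T_n(e,e')=c(e')\,n^{-d}\Big(dg_D|_{(z,w)}\big(\theta(e),\theta(e')\big)+o(1)\Big).
\end{equation}
Here $g_D$ is Green's function of $-\dv a\nabla$, and $\theta(e)$ is the vector spanned by $e$ in the harmonic embedding. When the given embedding is harmonic, this is the formula of~\cite{KW}. Our first result (Theorem~\ref{thm1}) is that \eqref{main} holds almost surely on average over pairs of edges, outside a stationary set of edges of arbitrarily small density.

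One would like \eqref{main} for every pair of edges outside such a set. Our second result (Theorem~\ref{thm2}) gives this for all planar networks, and in any dimension under a large-scale Harnack inequality. Our third result (Theorem~\ref{thm3}) is that it is false in general, in every dimension $d\ge2$, even for unit conductances and edges of bounded length.

Expansions of the type \eqref{main} are known for uniformly elliptic equations, with rates. See Kenig, Lin and Shen~\cite{KLS} for periodic coefficients, and Bella, Giunti and Otto~\cite{BGO} for coefficients with quantitatively sublinear correctors. Elvidge and J\'arai~\cite{EJ} study the transfer current on two-dimensional periodic graphs with rotational symmetry. For degenerate media, Dario and Gu~\cite{DG} obtain quantitative asymptotics of Green's function on Bernoulli percolation clusters. Under higher moment conditions on $c$ and $1/c$, Nguyen~\cite{Ng} proves a Liouville theorem, and Andres, Slowik and Sokol~\cite{ASS} prove the convergence of Green's function in bounded domains. Under assumptions as weak as ours, Faggionato~\cite{Fag} proves the convergence of resolvents, which concerns Green's function integrated against macroscopic test functions and does not give its differences along single edges. Our results carry no rate and concern interior points. They include periodic graphs, but not non-stationary examples of~\cite{KW} such as general isoradial graphs.

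The main step is to write Green's function, away from the diagonal, as a mixture of products of two unit-current voltages, with bounded total weight. An $L^1$ approximation for the gradient of one voltage then yields one for the mixed second difference. For a single voltage we adapt three known ideas: Allard's strong constancy lemma~\cite{All}, Sobolev inequalities weighted by maximal functions as in Ba and Mathieu~\cite{BaM}, and the truncation method of Boccardo, Gallou\"et and Murat~\cite{BG,BM} for equations with measure data. The pointwise theorem uses the compactness iteration of Avellaneda and Lin~\cite{AL}. The counterexample is in the spirit of Williamson's random walks with rare long jumps~\cite{Wil}.

Section~\ref{dha} contains the definitions and the basic facts on currents and correctors. The three theorems are proved in Section~\ref{sl}. Section~\ref{trees} gives the application to spanning trees, and Section~\ref{q} lists some questions.

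\section{Discrete harmonic analysis}\label{dha}

\subsection{Currents}

A network is a countable set $V$ with a symmetric function $c\ge0$ on pairs of distinct vertices, such that $\sum_yc(x,y)<\infty$ for all $x$. Edges are pairs with $c>0$, and sums over $e$ count each edge once. For $e=(x,y)$ put $du(e)=u(y)-u(x)$ and $\bar u(e)=(u(x)+u(y))/2$, so that $d(uv)=\bar u\,dv+\bar v\,du$. Let
\[
\Delta u(x)=\sum_yc(x,y)(u(x)-u(y)),\qquad \En(u,v)=\sum_ec\,du\,dv,\qquad \En(u)=\En(u,u).
\]
In $\En(u;U)$ the sum is restricted to edges with both ends in $U$. A \emph{truncation} of $u$ is a function $(u\vee\alpha)\wedge\beta$ with $-\infty\le\alpha<\beta\le\infty$. We write $[u]_\lambda=(u\vee-\lambda)\wedge\lambda$.

In a finite connected network with a grounded vertex $o$, Green's function $G(\cdot,x')$ is the voltage of the unit current from $x'$ to $o$. The transfer current is
\[
T(e,e')=c(e')Y(e,e'),\qquad Y=(d\otimes d)G,
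\]
and it does not depend on $o$. In a disconnected network we work in each component, and set voltages to zero on the other components.

\begin{lemma}\label{flow}
If $v$ is a truncation of the voltage $u$ of a unit current between two vertices of a finite network, then $|\En(v,\psi)|\le\osc\psi$ for every $\psi$. In particular $\En(v)\le\osc v$.
\end{lemma}

\begin{proof}
The current has no cycles, so it is an average of unit flows along paths on which $u$ strictly decreases. On such a path, the edges where $t=dv/du\in[0,1]$ is positive form a subpath, and $t=1$ on that subpath except perhaps on its first and last edges. Thus $\{t>s\}$ is a subpath for each $s$, and $\sum t\,d\psi=\int_0^1\sum_{t>s}d\psi\,ds$ is at most $\osc\psi$ in absolute value. Now average over the paths.
\end{proof}

The next lemma is a last-exit decomposition.

\begin{lemma}\label{exit}
Let $A\subset A'$ be sets of vertices of a finite connected network, with $o\notin A'$. Let $G'$ be Green's function with all vertices outside $A'$ grounded. There are numbers $\Lambda(y,z)\ge0$ such that
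\[
G(x,x')=\sum_{y\in A,\ z\notin A'}\Lambda(y,z)\,G'(x,y)\,G(z,x')\qquad(x\in A,\ x'\notin A'),
\]
and $\sum\Lambda(y,z)\le\En(\eta)$ for every $\eta$ equal to $1$ on $A$ and to $0$ outside $A'$.
\end{lemma}

\begin{proof}
For $z\notin A'$, let $H_z$ be harmonic in $A'$ and equal to $1_{\{z\}}$ outside. Then $G(x,x')=\sum_zH_z(x)G(z,x')$. Let $p_z$ equal $H_z$ on $A$, vanish outside $A'$, and be harmonic in $A'\setminus A$. By the maximum principle $p_z\le H_z$, so $\Lambda(y,z):=\Delta p_z(y)\ge\Delta H_z(y)=0$ for $y\in A$. Also $p_z=\sum_{y\in A}\Lambda(y,z)G'(\cdot,y)$, which gives the formula. Finally, $p=\sum_zp_z$ has the least energy among the functions $\eta$ of the statement, and $\sum\Lambda=\sum_{y\in A}\Delta p(y)=\En(p)$.
\end{proof}

\subsection{Stationary networks}

Let $d\ge2$. Let $\G=(V,c)$ be a random network with $V\subset\R^d$, whose law is invariant and ergodic under translations by $\Z^d$. A measurable function of $\G$ and of one or two vertices is \emph{covariant} if it is unchanged when all its arguments are translated by the same element of $\Z^d$. Put
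\[
\langle F\rangle=\mathbb E\sum_{x\in V\cap[0,1)^d}F(x).
\]
We use the mass transport identity $\langle\sum_yF(x,y)\rangle=\langle\sum_yF(y,x)\rangle$. Our first assumption is:
\begin{enumerate}
\item[(A)] $\G$ is almost surely connected, $0<\langle1\rangle<\infty$, and $\langle\sum_yc(x,y)|y-x|^2\rangle<\infty$.
\end{enumerate}
Let $\mathcal H$ be the Hilbert space of antisymmetric covariant functions on edges, with squared norm $\frac12\langle\sum_yc\,\alpha(x,y)^2\rangle$. Let $\mathcal H_0$ be the closure of the set of $df\in\mathcal H$ with $f$ bounded and covariant. Let $\theta_j$ be the projection of $(x,y)\mapsto y_j-x_j$ onto $\mathcal H_0^\perp$, and $\theta=(\theta_1,\dots,\theta_d)$. The \emph{effective conductivity} is
\[
a=\tfrac12\Big\langle\sum_yc\,\theta\otimes\theta\Big\rangle=\tfrac12\Big\langle\sum_yc\,\theta\otimes(y-x)\Big\rangle .
\]
Our second assumption is:
\begin{enumerate}
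\item[(B)] $a$ is positive definite.
\end{enumerate}
Both are in force from now on. They hold for nearest-neighbor conductances on $\Z^d$ with $\mathbb E(c+1/c)<\infty$, by the Cauchy--Schwarz inequality, and for supercritical percolation clusters~\cite{BB}. Other examples are discussed in~\cite{Fag}.

The form $\theta$ is a limit of gradients, so $\theta=d\Phi$ for a map $\Phi:V\to\R^d$. Testing against $df$, with $f$ vanishing where $\sum_yc(x,y)$ is large, and using mass transport gives $\Delta\Phi=0$. We call $\Phi$ the \emph{harmonic embedding}.

\subsection{Rescaling}

The scale $n$ is a real number tending to infinity along a sequence. Put
\[
\nabla_nu=n\,du,\qquad(\alpha,\beta)_n=n^{-d}\sum_ec\,\alpha\beta,\qquad\|\alpha\|_n^2=(\alpha,\alpha)_n,\qquad\En_n=n^{2-d}\En .
\]
A function $\varphi$ on $\R^d$ is identified with $x\mapsto\varphi(x/n)$ on $V$. For a vector field $\xi$, we write $\theta\cdot\xi$ for the form $\theta(e)\cdot\bar\xi(e)$. If $B$ is a Euclidean ball, $B_t$ is the concentric ball with $t$ times the radius, and $\med_Bu$ is the lower median of $u$ on $V\cap B$. We fix a smooth probability density $\rho$ supported in the unit ball, and put $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$.

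Let $\pi(z)$ be the vertex nearest to $z$. Functions $u_n$ on $V\cap nU$ \emph{converge in measure} to $u$ if $u_n(\pi(nz))\to u(z)$ in Lebesgue measure on compact subsets of the open set $U$. In that case, for $F$ covariant with $\langle|F|\rangle<\infty$,
\begin{equation}\label{erg}
n^{-d}\sum_xF(x)\,\Psi(x/n,u_n(x))\longrightarrow\langle F\rangle\int\Psi(z,u(z))\,dz
\end{equation}
for every bounded continuous $\Psi$ that vanishes for $z$ outside a compact subset of $U$. Indeed, spread the mass $F(x)$ uniformly over the cell $\pi^{-1}(x)$. By the ergodic theorem, the rescaled densities almost surely converge to $\langle F\rangle$ weakly in $L^1_{\rm loc}$. The cells meeting $B(0,Rn)$ have diameter $o(n)$, since $V/n$ becomes dense.

We use \eqref{erg} for countably many $F$ only. We fix a realization for which it holds for all of them, and argue deterministically. Cutting off at a fixed edge length shows that, for all $R,\varepsilon>0$,
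\begin{equation}\label{long}
\sum_{|x|\le Rn}\ \sum_{|y-x|\ge\varepsilon n}c(x,y)\big(n^2+|y-x|^2+|\theta|^2\big)=o(n^d).
\end{equation}
So edges of macroscopic length are negligible for bounded functions. It also follows that $\|\theta\cdot\xi\|_n^2\to\int\xi\cdot a\xi$ for continuous $\xi$ of compact support.

A sequence $u_n$ is \emph{tame on $U$} if it is uniformly bounded and $\En_n(u_n;U)$ is bounded. Then $\eta u_n$ is tame on $\R^d$ for each $\eta\in C_c^\infty(U)$. The following facts are standard in homogenization.

\begin{lemma}\label{weak}
(a) For $\varphi\in C_c^\infty(\R^d)$ there are functions $\varphi_n$ on $V$, supported in $n\operatorname{supp}\varphi$, with $\sup|\varphi_n-\varphi|\to0$ and $\|\nabla_n\varphi_n-\theta\cdot\nabla\varphi\|_n\to0$.

(b) Let $u_n$ be tame on $U$ and converge in measure to $u$. Then $\nabla u\in L^2(U)$,
\[
\int_U\nabla u\cdot a\nabla u\le\liminf\En_n(u_n;U),
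\]
and $(\nabla_nu_n,\theta\cdot\xi)_n\to\int\xi\cdot a\nabla u$ for all $\xi\in C_c^\infty(U;\R^d)$.
\end{lemma}

\begin{proof}
(a) Choose bounded covariant $f_k$ with $y-x+df_k\to\theta$ in $\mathcal H^d$. The function $\varphi+n^{-1}f_k\cdot\nabla\varphi$ has rescaled gradient
\[
(y-x+df_k)\cdot\overline{\nabla\varphi}+O\big(|y-x|\min(1,|y-x|/n)\big)+O\big(\|f_k\|_\infty|y-x|/n\big).
\]
For fixed $k$, the error terms tend to zero in $\|\cdot\|_n$ by \eqref{erg} and \eqref{long}. Let $k$ grow slowly with $n$.

(b) Since $\Phi$ is harmonic, $\sum_ec\,\theta_j\,d(u_n\xi_j)=0$. Hence, by Taylor's formula, \eqref{erg} and \eqref{long},
\[
(\nabla_nu_n,\theta\cdot\xi)_n=-\frac1{2n^d}\sum_{x}u_n(x)\sum_{y,j}c\,\theta_j\nabla_n\xi_j\longrightarrow-\int u\dv(a\xi).
\]
The left side is at most $\En_n(u_n;U)^{1/2}\|\theta\cdot\xi\|_n+o(1)$ in absolute value. The claims follow by duality and (B).
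\end{proof}

\section{Scaling limits}\label{sl}

\subsection{Compactness and regular vertices}

We have no Poincar\'e inequality to start from. In its place we use that the flux of $\Phi$ is divergence-free and has an invertible mean, following Allard~\cite{All}.

\begin{lemma}\label{compact}
(a) A sequence that is tame on $U$ has a subsequence that converges in measure. If $U$ is connected and $\En_n(u_n;U)\to0$, the limit is constant.

(b) Let $U$ be a bounded Lipschitz domain. Suppose that $\En_n([u_n]_\lambda;U)\le C\lambda$ for $\lambda\ge1$, and that $\med_{nB}u_n=0$ for a ball $B\Subset U$. Then a subsequence converges in measure to a function $u$ with $|\{|u|\ge\lambda\}|\le C'\lambda^{-d/(d-1)}$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
(a) Using cutoffs, we may assume that $|u_n|\le1$, that $u_n$ is supported in $B(0,Rn)$, and that $\En(u_n)=O(n^{d-2})$. We first show that
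\begin{equation}\label{local}
\sum_{x,y}F(x,y)|u_n(x)-u_n(y)|=o(n^d)
\end{equation}
for covariant $F\ge0$ with $\langle\sum_yF\rangle<\infty$. After symmetrizing $F$, it suffices to sum over $|x|\le Rn$. Let $F_M$ be $F$ restricted to the pairs for which $\sum_zF(x,z)\le M$, $\#(V\cap B(x,2M))\le M^{d+1}$, and $x$ is joined to $y$ in $B(x,M)$ by a path of resistance at most $M$. For these pairs $|u_n(x)-u_n(y)|^2\le M\En(u_n;B(x,M))$, and each edge lies in at most $M^{d+1}$ of the balls involved. By Cauchy--Schwarz, $F_M$ contributes $O(n^{d/2}\En(u_n)^{1/2})=O(n^{d-1})$. Since $\G$ is connected, $\langle\sum_y(F-F_M)\rangle\to0$ as $M\to\infty$, and \eqref{local} follows.

For $e=(x,y)$, let $q_e$ be the matrix $c(e)\,\theta(e)\otimes(y-x)$ times the uniform probability measure on the segment $[x,y]$. The stationary measure $q=\sum_eq_e$ has mean $a$. By the $L^1$ ergodic theorem,
\[
\varepsilon_L:=\mathbb E\int_{[0,1)^d}|q*\rho_L-a|\longrightarrow0\qquad(L\to\infty).
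\]
Let $J_n=\sum_e\bar u_n(e)q_e$. For a test function $\psi$, not rescaled, the harmonicity of $\Phi$ gives
\[
\int J_n\nabla\psi=\sum_ec\,\theta\,\bar u_n\,d\psi=-\sum_ec\,\theta\,\bar\psi\,du_n .
\]
So $\dv J_n$ has total variation at most $\sum_ec|\theta||du_n|=O(n^{d-1})$.

Fix an integer $L$, and put $w_n(z)=u_n(\pi(nz))$, $A_n(z)=(J_n*\rho_L)(nz)$ and $W_n=w_na-A_n$. Then $\|\dv A_n\|_1=O(1)$, and
\[
W_n(z/n)=u_n(\pi z)\,(a-q*\rho_L(z))+\sum_e\big(u_n(\pi z)-\bar u_n(e)\big)\,q_e*\rho_L(z).
\]
The integral of the absolute value of the first term is at most $(C\varepsilon_L+o(1))n^d$, by \eqref{erg}. That of the second is $o(n^d)$, by \eqref{local} with $F(x,y)=\sum_{e\ni x}\int_{\pi^{-1}(y)}|q_e*\rho_L|$. Thus $\limsup\|W_n\|_1\le C\varepsilon_L$.

The functions $w_n$, $W_n$ and $\dv A_n$ lie in $L^1\cap L^\infty$, and $\nabla w_n=a^{-1}(\dv A_n+\dv W_n)$. Taking Fourier transforms gives
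\[
w_n=\Gamma*\dv A_n+\mathcal RW_n .
\]
Here $\Gamma$ is smooth away from $0$ and homogeneous of degree $1-d$, and $\mathcal R$ is a combination of second-order Riesz transforms. The first term is precompact in $L^1_{\rm loc}$. The Calder\'on--Zygmund inequality $|\{|\mathcal RW|>t\}|\le C\|W\|_1/t$ shows that the second is small in measure when $L$ is large. So $(w_n)$ is precompact for local convergence in measure. The last assertion of (a) follows from Lemma~\ref{weak}(b).

(b) Applying (a) to the truncations gives a limit $u$ with values in $[-\infty,\infty]$, which has median zero on $B$. By Lemma~\ref{weak}(b) and the Sobolev--Poincar\'e inequality on $U$, we have $\|[u]_\lambda\|^2_{2d/(d-1)}\le C''\lambda$. Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{sob}
There is a finite covariant function $\kappa\ge1$ with the following properties. Let $K$ be an integer and $V_K=\{\kappa\le K\}$. Then $\sum_yc(x,y)(1+|\theta|^2)\le K$ for $x\in V_K$. For every ball $B$ of radius $r\ge K$, every $u$ and every $\lambda>0$,
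\[
\#\{x\in V_K\cap B:|u(x)-\med_Bu|\ge\lambda\}\le C_Kr^d\big(\lambda^{-2}r^{2-d}\En(u;B_4)\big)^{d/(d-1)} .
\]
\end{lemma}

\begin{proof}
Fix $x\in V$. There is $M\ge1$ such that, for all $r\ge M$, all balls $B',B''\subset B(x,2r)$ of radius at least $r/2$, and all $u$,
\begin{equation}\label{medians}
|\med_{B'}u-\med_{B''}u|^2\le Mr^{2-d}\En(u;B(x,3r)).
\end{equation}
Otherwise there are radii $r\to\infty$ and functions with medians $0$ and $1$ on such balls, with $r^{2-d}\En(u;B(x,3r))\to0$. By Lemma~\ref{compact}(a), their truncations to $[0,1]$ converge in measure to a constant along a subsequence. This is incompatible with the two medians.

Let $B\ni x$ have radius $r$, and put $\mathcal M=\sup_{1\le s\le3r}s^{1-d}\En(u;B(x,s))$. Apply \eqref{medians} along the chain $B,B(x,r),B(x,r/2),\dots$, ending at a radius in $[M,2M)$. A step at radius $t$ changes the median by at most $C(Mt\mathcal M)^{1/2}$. The last median is the value of $u$ at one of the finitely many vertices of $B(x,2M)$, each of which is joined to $x$ by a fixed path. Hence, for some finite $\kappa(x)$,
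\begin{equation}\label{maximal}
|u(x)-\med_Bu|^2\le\kappa(x)\,r\,\mathcal M\qquad\text{whenever }r\ge\kappa(x).
\end{equation}
Take for $\kappa(x)$ the least integer that satisfies \eqref{maximal} and also bounds $\sum_yc(1+|\theta|^2)$ and $\sup_{s\ge1}s^{-d}\#(V\cap B(x,s))$.

By \eqref{maximal}, each vertex counted in the lemma is the center of a ball contained in $B_4$, of some radius $s\ge1$, which carries energy at least $\lambda^2s^{d-1}/(2Kr)$. By Vitali's lemma, there is a disjoint family of these balls whose fivefold enlargements cover all such vertices. Their number is therefore at most
\[
5^dK\sum s_i^d\le5^dK\Big(\sum s_i^{d-1}\Big)^{d/(d-1)}\le5^dK\big(2Kr\lambda^{-2}\En(u;B_4)\big)^{d/(d-1)} .\qedhere
\]
\end{proof}

Let $E_K$ be the set of edges of length at most $K$ with both ends in $V_K$. These sets are stationary, do not depend on $n$, and increase to the set of all edges. From now on $K$ is fixed, with $\langle1_{V_K}\rangle>0$, and constants may depend on it. The position of an edge is that of its lexicographically first end. We write $e/n$ for the rescaled position.

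\subsection{Convergence of the derivative}

Form a finite network from $\G$ by deleting some edges that have an end outside $nU$ and identifying some vertices outside $nU$. A \emph{potential on $U$} is $n^{d-2}$ times the voltage of a unit current between two vertices of such a network, plus a constant. The two vertices may lie anywhere. By Lemma~\ref{flow}, every truncation $v$ of a potential satisfies
\begin{equation}\label{pot}
|(\nabla_nv,\nabla_n\psi)_n|\le\osc\psi,\qquad\|\nabla_nv\|_n^2\le\osc v,
\end{equation}
for $\psi$ supported in $nU$. The sums run over the retained edges. When $v$ and $\psi$ are bounded and $\psi$ is supported in a fixed compact part of $U$, the deleted edges would change the first sum by $o(1)$, by \eqref{long}.

For a ball $B$ and small $\delta>0$, define
\[
|\alpha|_{n,B}=n^{-d}\sum_{e\in E_K,\ e/n\in B}c(e)|\alpha(e)|,\qquad
S_\delta u(z)=\frac{\sum_{x\in V_K}\rho_\delta(z-x/n)\,u(x)}{\sum_{x\in V_K}\rho_\delta(z-x/n)},
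\]
and $R_\delta u=\theta\cdot\nabla S_\delta u$.

\begin{proposition}\label{deriv}
With suprema taken over all potentials $u$ on $B_8$,
\[
\limsup_{n\to\infty}\sup_u|\nabla_nu|_{n,B}<\infty,\qquad
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_u|\nabla_nu-R_\delta u|_{n,B}=0 .
\]
\end{proposition}

\begin{proof}
Let $u_n$ be any sequence of potentials, normalized by $\med_{nB_2}u_n=0$. The constants below do not depend on the sequence.

\emph{Uniform integrability.} By \eqref{pot} and Lemma~\ref{sob} applied to $[u_n]_\lambda$,
\begin{equation}\label{tail}
n^{-d}\#\{x\in V_K\cap nB_2:|u_n(x)|\ge\lambda\}\le C\lambda^{-d/(d-1)} .
\end{equation}
On edges that avoid these vertices, $\nabla_nu_n=\nabla_n[u_n]_\lambda$. Choosing $\lambda=t^{(2d-2)/(2d-1)}$, we get
\[
\big|1_{\{|\nabla_nu_n|\ge t\}}\big|_{n,B}\le C\lambda^{-d/(d-1)}+2\lambda t^{-2}\le Ct^{-2d/(2d-1)} .
\]
Both tail exponents exceed $1$. So $u_n$ is uniformly integrable on $V_K\cap nB_2$, and $\nabla_nu_n$ is uniformly integrable for $|\cdot|_{n,B}$. This proves the first claim.

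\emph{The limit.} By Lemma~\ref{compact}(b), a subsequence converges in measure on $B_8$ to some $u$. The same tail computation in the continuum gives $\|u\|_{W^{1,1}(B_8)}\le C$. Use \eqref{pot} with $v=[u_n]_\lambda$ and $\psi=\varphi_n$, and let $n$ and then $\lambda$ tend to infinity. By Lemma~\ref{weak},
\[
\Big|\int\nabla\varphi\cdot a\nabla u\Big|\le2\|\varphi\|_\infty\qquad(\varphi\in C_c^\infty(B_8)).
\]
Hence $u$ is the Newtonian potential of a measure of total variation at most $2$, plus a solution of $\dv a\nabla h=0$ with $\|h\|_{L^1(B_8)}\le C$. It follows that
\begin{equation}\label{modulus}
\|\nabla u-\rho_\delta*\nabla u\|_{L^1(B)}\le\omega(\delta),
\end{equation}
where $\omega$ does not depend on $u$ and $\omega(\delta)\to0$ as $\delta\to0$. By \eqref{erg} and \eqref{tail}, $\nabla S_\delta u_n\to\rho_\delta*\nabla u$ uniformly near $\overline B$.

\emph{Strong convergence.} We claim that, for every continuous vector field $\xi$,
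\begin{equation}\label{strong}
\limsup_n|\nabla_nu_n-\theta\cdot\xi|_{n,B}\le C\|\nabla u-\xi\|_{L^1(B)} .
\end{equation}
Together with \eqref{modulus}, the case $\xi=\rho_\delta*\nabla u$ proves the proposition.

Fix $\lambda\ge1$, $\varepsilon>0$ and $\varphi\in C_c^\infty(\R^d)$. Put $v_n=[u_n]_\lambda$, $v=[u]_\lambda$ and $t_n=[v_n-\varphi_n]_\varepsilon$. Let $\eta\in C_c^\infty(B_2)$ take values in $[0,1]$ and equal $1$ near $\overline B$. Since $(dt_n)^2\le dt_n\,d(v_n-\varphi_n)$, the product rule gives, with sums over retained edges,
\begin{align*}
I_n:=(\bar\eta\nabla_nt_n,\nabla_nt_n)_n\le{}&(\nabla_nv_n,\nabla_n(\eta t_n))_n-(\nabla_n\varphi_n,\nabla_n(\eta t_n))_n\\
&-(\nabla_n(v_n-\varphi_n),\bar t_n\nabla_n\eta)_n .
\end{align*}
The first term is at most $2\varepsilon$ by \eqref{pot}. Lemma~\ref{weak} applies to the second, because $\eta t_n$ is tame. Cauchy--Schwarz bounds the third. Thus
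\[
\limsup_nI_n\le C\varepsilon\big(\sqrt\lambda+\|\nabla\varphi\|_2\big)+\Big|\int\nabla\varphi\cdot a\nabla\big(\eta[v-\varphi]_\varepsilon\big)\Big| .
\]

Call an edge exceptional if $|u_n|>\lambda$ or $|v_n-\varphi_n|>\varepsilon$ at one of its ends. By \eqref{tail} and \eqref{erg}, the exceptional edges have mass at most $C\lambda^{-1}+C\varepsilon^{-2}\|v-\varphi\|^2_{L^2(B_2)}+o(1)$ for $|\cdot|_{n,B}$. By uniform integrability, their contribution to \eqref{strong} tends to zero with this mass. On the other edges,
\[
\nabla_nu_n-\theta\cdot\xi=\nabla_nt_n+(\nabla_n\varphi_n-\theta\cdot\nabla\varphi)+\theta\cdot(\nabla\varphi-\xi),
\]
so they contribute at most $CI_n^{1/2}+C\|\nabla\varphi-\xi\|_{L^1(B)}+o(1)$. Let $\varphi\to v$ in $H^1(B_2)$ with $\|\nabla\varphi\|_2$ bounded, then $\varepsilon\to0$, then $\lambda\to\infty$. This gives \eqref{strong}.
\end{proof}

\subsection{Green's function and transfer current}

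Let $D$ be a bounded connected Lipschitz domain. The \emph{wired} network $\G_n$ is obtained by identifying and grounding all vertices outside $nD$. The \emph{free} network $\G_n$ consists of the edges with both ends in $nD$. We write $T_n(e,e')=c(e')Y_n(e,e')$ for the transfer current and $G_n$ for $n^{d-2}$ times Green's function, so that $n^dY_n=(\nabla_n\otimes\nabla_n)G_n$. Let $g_D$ be Green's function of $-\dv a\nabla$, with Dirichlet or Neumann conditions respectively, and
\[
dg_D|_{(z,w)}(\xi,\xi')=\sum_{i,j}\xi_i\xi_j'\,\partial_{z_i}\partial_{w_j}g_D(z,w).
\]

We also allow $D=\R^d$, with the wired infinite-volume transfer current. In the proofs we replace it by that of the wired network on $B(0,nL_n)$, where $L_n\to\infty$ so fast that $Y$ changes by $o(n^{-d})$ uniformly on edges inside $B(0,n^2)$.

The free network may be disconnected. Let $B_4\Subset D$ and $x\in V_K\cap nB$. By \eqref{maximal}, the indicator of the component of $x$ has median $1$ on $nB$. By Lemma~\ref{compact}(a), it converges in measure to $1$ on $D$. So for large $n$, all vertices of $V_K$ in a given compact part of $D$ lie in one component. We take $G_n$ on this main component.

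Below, $B$ and $B'$ are balls such that $B_8$ and $B_8'$ have disjoint closures contained in $D$.

\begin{lemma}\label{green}
For each small $\delta$, the matrix $(\nabla S_\delta\otimes\nabla S_\delta)G_n$ converges to $(\rho_\delta\otimes\rho_\delta)*\nabla_z\nabla_wg_D$, uniformly near $\overline B\times\overline{B'}$.
\end{lemma}

\begin{proof}
If $z_n\to z$, the functional $u\mapsto\partial_jS_\delta u(z_n)$ has the form
\[
\nu_n(u)=\langle1_{V_K}\rangle^{-1}n^{-d}\sum_{x\in V_K}\psi_n(x/n)u(x),
\]
where $\psi_n\to\partial_j\rho_\delta(z-\cdot)$ uniformly, and it vanishes on constants. By polarization, it suffices to prove that $(\nu_n\otimes\nu_n)G_n\to\iint\psi g_D\psi$ whenever $\psi_n\to\psi$ uniformly, the $\psi_n$ are continuous and supported in $B_2\cup B_2'$, and $\nu_n$ has mass zero on each of the two balls. We have
\[
(\nu_n\otimes\nu_n)G_n=\max_u\big(2\nu_n(u)-\En_n^{\G_n}(u)\big),\qquad
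\iint\psi g_D\psi=\max_u\int_D\big(2\psi u-\nabla u\cdot a\nabla u\big).
\]
The second maximum is over $H_0^1(D)$ or $H^1(D)$. Testing with the functions $\varphi_n$ of Lemma~\ref{weak}(a) gives the lower bound.

For the upper bound, Lemma~\ref{sob} gives $|\nu_n(u)|\le C\En_n(u;D)^{1/2}$, so the maximizers $u_n$ have bounded energy. In the free case, subtract a median and apply Lemma~\ref{compact}(b) on $D$. In the wired case, apply it on a large ball, using a ball outside $\overline D$ for the median. A subsequence converges in measure to some $u$, which lies in $H^1(D)$ or $H_0^1(D)$ respectively. The medians of $u_n$ on $nB_2$ and $nB_2'$ are then bounded. So Lemma~\ref{sob} gives uniform integrability, and $\nu_n(u_n)\to\int\psi u$. Lemma~\ref{weak}(b), applied to the truncations, finishes the proof for bounded $D$.

For $D=\R^d$, the first maximum lies between the wired and free maxima for $B(0,L)$. As $L\to\infty$, the corresponding continuum maxima both tend to $\iint\psi g_{\R^d}\psi$, because gradients of test functions are dense among square-integrable gradients on $\R^d$.
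\end{proof}

Put
\[
\mathrm{Err}_n(e,e')=n^d\,\frac{T_n(e,e')}{c(e')}-dg_D|_{(e/n,\,e'/n)}\big(\theta(e),\theta(e')\big).
\]

\begin{theorem}\label{thm1}
Assume (A) and (B). Almost surely the following holds for every $D$ as above, for free and wired boundary conditions, for every $K$, and for every compact set $\mathcal C\subset\{(z,w)\in D^2:z\ne w\}$:
\[
\lim_{n\to\infty}n^{-2d}\sum_{\substack{e,e'\in E_K\\(e/n,\,e'/n)\in\mathcal C}}c(e)c(e')\,|\mathrm{Err}_n(e,e')|=0 .
\]
\end{theorem}

\begin{proof}
By a finite covering, we may replace $\mathcal C$ by $B\times B'$. Ground a vertex outside $nB_8$, and apply Lemma~\ref{exit} to the vertices of the main component in $nB_2$ and $nB_8$. A smooth cutoff has energy $O(n^{d-2})$. Therefore, on $nB_2\times nB_2'$,
\[
G_n=\sum_i\lambda_i\,h_i\otimes k_i,\qquad\lambda_i\ge0,\qquad\sum_i\lambda_i\le C,
\]
where the $h_i$ are potentials on $B_8$ and the $k_i$ are potentials on $B_8'$. The $L^1$ norm in the statement is multiplicative on tensor products. So the norm of $(\nabla_n\otimes\nabla_n)G_n-(R_\delta\otimes R_\delta)G_n$ is at most
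\[
\sum_i\lambda_i\Big(|\nabla_nh_i-R_\delta h_i|_{n,B}\,|\nabla_nk_i|_{n,B'}+|R_\delta h_i|_{n,B}\,|\nabla_nk_i-R_\delta k_i|_{n,B'}\Big).
\]
By Proposition~\ref{deriv}, this tends to zero as $n\to\infty$ and then $\delta\to0$. By Lemma~\ref{green} and the smoothness of $g_D$ off the diagonal, so does the norm of $(R_\delta\otimes R_\delta)G_n-dg_D(\theta,\theta)$.
\end{proof}

\begin{remark}
Suppose that the mean degree is finite. The density of edges that lie outside $E_K$ or have $c(e)<1/K$ then tends to zero as $K\to\infty$. Hence, for each $\varepsilon>0$, the proportion of \emph{all} pairs of edges over $\mathcal C$ with $|\mathrm{Err}_n|>\varepsilon$ tends to zero almost surely.
\end{remark}

\subsection{Planar graphs and pointwise convergence}

We say that $\G$ is \emph{planar} if $d=2$ and the edges, drawn as segments, meet only at common ends. Consider the following almost sure property.
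\begin{enumerate}
\item[(H)] The edges with an end in $B(0,r)$ have length $o(r)$. There is a finite random $M$ such that $\max_{B(0,r)}u\le M\min_{B(0,r)}u$ whenever $r\ge M$ and $u\ge0$ is harmonic in $B(0,Mr)$.
\end{enumerate}
By a theorem of Delmotte~\cite{Del}, volume doubling and the Poincar\'e inequality imply the Harnack inequality on graphs whose transition probabilities along edges are bounded below. So locally finite periodic networks satisfy (H). See~\cite{Bar} for percolation clusters and~\cite{ADS} for conductances with enough moments.

For $\eta$ of finite support and $u$ harmonic on that support, expanding $\En(u,\eta^2u)=0$ gives
\begin{equation}\label{cacc}
\En(\eta u)=\sum_{e=(x,y)}c(e)\,u(x)u(y)\,d\eta(e)^2 .
\end{equation}

\begin{proposition}\label{planar}
A planar network that satisfies (A) and (B) satisfies (H).
\end{proposition}

\begin{proof}
Suppose that, along a sequence $r\to\infty$, some edge contains a segment of length $\varepsilon r$ inside $B(0,2r)$. Along a subsequence the rescaled segments converge, and they cut a fixed small disk into two nearly equal parts. By planarity, the indicator of one part has no energy in the disk. This contradicts Lemma~\ref{compact}(a).

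Let $u>0$ be harmonic in $B(0,6r)$. Let $\chi$ be a smooth cutoff at scale $r$, equal to $1$ on $B(0,5r)$ and supported in $B(0,6r)$. Use \eqref{cacc} with $\eta=\chi/u$, together with $(\log s-\log t)^2\le(s-t)^2/st$. This gives $\En(\log u;B(0,5r))\le\En(\chi)\le C$.

Suppose that $\osc_{B(0,r)}\log u\to\infty$ along a sequence $r\to\infty$. Normalize $\log u$ to have minimum $0$ and maximum $1$ on $B(0,r)$, and let $v$ be its truncation to $[0,1]$. The energy of $v$ in $B(0,5r)$ tends to zero. So a subsequence converges in measure to a constant $b$. Replacing $v$ by $1-v$ if necessary, assume $b\le1/2$. By the maximum principle, there is a path $\gamma$ from $B(0,r)$ to the complement of $B(0,5r)$ on which $v=1$.

The function $z/|z|$ has a continuous square root $\sigma$ on $\{r<|z|<5r\}\setminus\gamma$. Put $f=(1-v)\sigma$, with $f=0$ on $\gamma$. Consider an edge $e=(x,y)$ inside $\{2r<|z|<4r\}$. If it has an end on $\gamma$, then $|df|\le|dv|$. Otherwise it does not meet $\gamma$, and $|df|\le|dv|+|y-x|/r$. So $f$ is tame on this annulus. By Lemmas~\ref{compact} and~\ref{weak}, it has a subsequential limit in $H^1$ whose square is $(1-b)^2z/|z|$. This is impossible, since an $H^1$ function is continuous on almost every circle centered at the origin.
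\end{proof}

\begin{lemma}\label{unif}
Assume (H). Let $U$ be a ball and let $u_n$ be harmonic in $nU$. Suppose that the $u_n$ are uniformly bounded in $nU$, or that $\En_n(u_n;U)$ is bounded, or that they are potentials on $U$. After subtracting constants, a subsequence converges locally uniformly to a solution of $\dv a\nabla u=0$.
\end{lemma}

\begin{proof}
The Harnack inequality holds around every vertex, with a finite covariant constant. This constant is bounded on a set of vertices of positive density, which comes within $o(n)$ of every point $nz$. So there is $M$ such that, for every ball $B$ and all large $n$, we have $\max_{nB}u\le M\min_{nB}u$ for all $u$ that are nonnegative and harmonic in $nB_M$.

We first bound the oscillation in the last two cases. Let $B_{8M}\Subset U$, and put $s=|u_n-\med_{nB_{2M}}u_n|$. Let $w$ be harmonic in $nB_M$ and equal to $s$ outside. Since $s$ is subharmonic, $p=w-s\ge0$, and
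\[
\En_n(p\wedge\lambda)\le\En_n(p,p\wedge\lambda)=-\En_n(s,p\wedge\lambda).
\]
Hence $\En_n(p\wedge\lambda)\le C\lambda$ for $\lambda\ge1$. This follows from Cauchy--Schwarz in the case of bounded energy. For potentials it follows from \eqref{pot}, as $s$ is a difference of two truncations. The median of $p$ on $nB_{2M}$ is zero. By Lemma~\ref{sob}, for a large fixed $\lambda$ there is a vertex of $V_K\cap nB$ where $s\le\lambda$ and $p\le\lambda$. The Harnack inequality gives $s\le w\le2M\lambda$ on $nB$.

In all three cases, the Harnack inequality also gives $\osc_{nB}u_n\le(1-1/M)\osc_{nB_M}u_n$. This yields equicontinuity, and so a locally uniform limit. By \eqref{cacc} the sequence is locally tame. The equation follows from $\En(u_n,\varphi_n)=0$ and Lemma~\ref{weak}.
\end{proof}

\begin{theorem}\label{thm2}
Assume (A) and (B), and suppose that $\G$ is planar or, more generally, satisfies (H). Then $\kappa$ can be chosen so that almost surely, for all $D$, $K$, $\mathcal C$ and boundary conditions as in Theorem~\ref{thm1},
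\[
\lim_{n\to\infty}\ \sup\big\{|\mathrm{Err}_n(e,e')|:\ e,e'\in E_K,\ (e/n,e'/n)\in\mathcal C\big\}=0 .
\]
\end{theorem}

Every fixed edge belongs to some $E_K$. On a locally finite periodic network, $E_K$ contains all edges once $K$ is large.

\begin{proof}
Lemma~\ref{unif} applies to $\Phi/n$, which has locally bounded energy. Since $(\theta_j,\theta\cdot\xi)_n\to\int(a\xi)_j$, Lemma~\ref{weak}(b) shows that every limit is the identity plus a constant. Thus
\begin{equation}\label{sublin}
\osc_{B(0,r)}(\Phi-\mathrm{id})=o(r).
\end{equation}

Fix $x\in V$, and put $N(u,r)=r^{-1}\osc_{B(x,r)}u$. There are $\varepsilon\in(0,1/2)$, $C$ and $r_0$ such that, whenever $r\ge r_0$ and $u$ is harmonic in $B(x,r)$, some $\xi\in\R^d$ satisfies
\[
|\xi|\le CN(u,r),\qquad N(u-\xi\cdot\Phi,\varepsilon r)\le\tfrac12N(u,r).
\]
Indeed, by Taylor's formula this holds with room to spare for solutions of $\dv a\nabla u=0$, with the identity in place of $\Phi$. A sequence of counterexamples with $r\to\infty$ would therefore contradict Lemma~\ref{unif} and \eqref{sublin}. Take $r_0$ larger than the length of every edge at $x$, and iterate down to a radius in $[r_0,r_0/\varepsilon)$. For each edge $e$ at $x$ we obtain $|du(e)|\le(r_0/\varepsilon+2C|\theta(e)|)N(u,r)$. After enlarging $\kappa$, every edge $e$ at $x$ satisfies $|\theta(e)|\le\kappa(x)$ and
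\begin{equation}\label{lip}
|du(e)|\le\kappa(x)N(u,r)\qquad\text{for $r\ge\kappa(x)$ and $u$ harmonic in $B(x,r)$}.
\end{equation}

Let harmonic functions $u_n$ converge uniformly to $u$ near $z$, and let $e_n\in E_K$ with $e_n/n\to z$. Apply \eqref{lip} to $u_n-\nabla u(z)\cdot\Phi/n$ with $r=\delta n$. By \eqref{sublin}, the oscillation of this function on that ball is $O(\delta^2)+o(1)$. Letting $\delta\to0$, we get
\begin{equation}\label{point}
\nabla_nu_n(e_n)-\theta(e_n)\cdot\nabla u(z)\longrightarrow0 .
\end{equation}

Now let $e_n,e_n'\in E_K$, with ends $x_n,x_n'$ whose rescaled positions tend to distinct points $z,w\in D$. It suffices to show that $\mathrm{Err}_n(e_n,e_n')\to0$ along a subsequence. We may assume $\theta(e_n')\to\theta'$. Take $B,B'$ centered at $z,w$. In the free case, the Harnack inequality for the indicator of the main component shows that this component contains all vertices of $nB_8\cup nB_8'$ for large $n$. The function
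\[
F_n(x,x')=G_n(x,x')-G_n(x_n,x')-G_n(x,x_n')+G_n(x_n,x_n')
\]
is a harmonic potential in each variable on $nB_4\times nB_4'$. It vanishes when $x=x_n$ or $x'=x_n'$. By Lemma~\ref{unif}, applied along arbitrary sequences of the other variable, the $F_n$ are bounded and equicontinuous on $nB_3\times nB_3'$. A subsequence converges uniformly to a function $F$ that solves the equation in each variable. By Lemma~\ref{green}, $\nabla_z\nabla_wF=\nabla_z\nabla_wg_D$ on $B\times B'$.

By \eqref{point} in the second variable, the harmonic functions $x\mapsto\nabla_nF_n(x,\cdot)(e_n')$ converge uniformly on $B_2$ to $\theta'\cdot\nabla_wF(\cdot,w)$. Their rescaled gradients at $e_n$ equal $n^dY_n(e_n,e_n')$. A second application of \eqref{point} concludes the proof.
\end{proof}

\subsection{Failure of pointwise convergence}

Let $\mathbf i$ and $\mathbf j$ be the first two coordinate vectors.

\begin{theorem}\label{thm3}
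For each $d\ge2$ there is a stationary ergodic network satisfying (A) and (B) with the following properties. It contains the lattice $\Z^d$, all its conductances equal $1$, and all its edges have length at most $2$. For some integers $n_k\to\infty$, its infinite-volume transfer current satisfies
\[
T(e,e+n_k\mathbf i)\ge k\,n_k^{-d}\qquad\text{for every $k$ and every edge $e$ of }\Z^d .
\]
\end{theorem}

Whatever the choice of $\kappa$, more than half of the lattice edges belong to $E_K$ when $K$ is large. By \eqref{erg}, for large $k$ there is then a lattice edge $e$ in $B(0,n_k)$ such that $e$ and $e+n_k\mathbf i$ both lie in $E_K$. So the conclusion of Theorem~\ref{thm2} fails for this network.

\begin{proof}
Let $r_0=n_0=1$, and let $C_0\ge1$ be the dimensional constant in \eqref{Qbound} below. At step $k$, first choose $\delta_k$ with $1/\delta_k$ an integer and $C_0\delta_k\le4^{-k}n_{k-1}^{-d}$. Then let $r_k$ be a sufficiently large multiple of $r_{k-1}/\delta_k$. Put $n_k=\delta_kr_k^d$, which is a multiple of $r_k$.

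Let $X_1\supset X_2\supset\cdots$ be nested uniformly random cosets of the lattices $r_k\Z^d$. Their law is ergodic, and their intersection is almost surely empty. Join each $x\in X_k$ to $x+n_k\mathbf i$ by a new path of $n_k$ edges. Place the $l$th inner vertex of this path at $x+l\mathbf i+t_{k,l}\mathbf j$, where the numbers $t_{k,l}\in(0,1)$ are distinct. Step $k$ adds $\delta_k$ edges per unit volume, so (A) holds. Adding edges can only increase $a$, so (B) holds.

By the series law, we may replace each path by one edge of conductance $1/n_k$. Let $\En^0$ be the energy of $\Z^d$, and put
\[
Q_k(u)=n_k^{-1}\sum_{x\in X_k}\big(u(x+n_k\mathbf i)-u(x)\big)^2,\qquad\En^k=\En^0+Q_1+\dots+Q_k .
\]
Let $Y^k$ be the kernel $Y$ for $\En^k$. We now fix $k$, drop it from $n,r,\delta,Q,X$, and write $v=n\mathbf i$.

Tile $\Z^d$ by cubes of side $r$, each containing one point $x\in X$. Let $m_x$ be the mean of $u$ on the cube of $x$. Effective resistances in a cube are $O(\log r)$, so $(u(x)-m_x)^2$ is at most $C\log r$ times the energy in the cube. By the Poincar\'e inequality, $(m_x-m_{x+r\mathbf i})^2$ is at most $Cr^{2-d}$ times the energy in the two cubes. Summing along rows of $n/r$ cubes gives, for large $r$,
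\begin{equation}\label{Qbound}
Q\le Cn^{-1}\big(\log r+(n/r)^2r^{2-d}\big)\En^0\le C_0\delta\,\En^0 .
\end{equation}
So all the energies are equivalent norms on the completion of the finitely supported functions, modulo constants.

For a lattice edge $e$, let $u_e$ represent the functional $u\mapsto du(e)$ for $\En^{k-1}$. Then $du_e=Y^{k-1}(e,\cdot)$ and $\En^{k-1}(u_e)\le1$. Write $Q(u,u')=\En^{k-1}(Au,u')$, with $0\le A\le C_0\delta\le1/4$. Since $Y^k(e,e')=\En^{k-1}((1+A)^{-1}u_e,u_{e'})$, we have
\begin{equation}\label{pert}
\big|Y^k(e,e')-Y^{k-1}(e,e')+Q(u_e,u_{e'})\big|\le\tfrac14Q(u_e)^{1/2}Q(u_{e'})^{1/2} .
\end{equation}
The same representation, for the sum of all later steps, gives $|Y-Y^k|\le C_0\sum_{j>k}\delta_j\le n^{-d}$ on lattice edges.

Take $e'=e+v$, so that $u_{e'}=u_e(\cdot-v)$, and move $e$ to the origin. Let $r\to\infty$ with $\delta$ and the earlier steps fixed. The estimates below are uniform in $e$ and in the cosets. The network of $\En^{k-1}$ is periodic and locally finite, and its embedding is harmonic. So Theorem~\ref{thm2} applies to it after a dilation, and gives $du_e=dp+o(|x|^{-d})$ on lattice edges near $x$. Here $p\ne0$ is a first derivative of the continuum Green function, homogeneous of degree $1-d$. Summing along lattice paths, we can normalize $u_e$ so that $u_e(x)=p(x)+o(|x|^{1-d})$.

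Let $s$ be the restriction of $u_e$ to $X\cap B(0,n/3)$, extended by zero, and let $S=\sum_Xs^2$. Since $|p(x)|\ge c_1|x|^{1-d}$ on an open cone,
\[
S\ge c_2r^{2-2d}\quad(d\ge3),\qquad S\ge c_2r^{-2}\log(n/r)\quad(d=2).
\]
As $n=\delta r^d$, in both cases $n^{d-1}S\to\infty$. For $x\in X$,
\[
u_e(x+v)-u_e(x)=s(x+v)-s(x)+O\big(n(n+|x|)^{-d}\big).
\]
The squares of the error terms sum to $O(r^{-d}n^{2-d})=O(n^{1-d})=o(S)$. The functions $s(\cdot+v)$, $s$ and $s(\cdot-v)$ have disjoint supports. Therefore
\[
nQ(u_e)=nQ(u_{e'})=(2+o(1))S,\qquad nQ(u_e,u_{e'})=-(1+o(1))S .
\]
By \eqref{pert} and $Y^{k-1}(e,e')=O(n^{-d})$, we get $n^dY^k(e,e')\ge n^{d-1}S/3-O(1)$. Choose $r_k$ so large that this exceeds $k+1$.
\end{proof}

\section{Transfer current in spanning trees}\label{trees}

Let $\mathcal T$ be the random spanning tree of $\G_n$, with probability proportional to the product of its conductances. In the free case we take one such tree in each component, and for $D=\R^d$ the wired infinite-volume limit. Put
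\[
\mathrm{Cov}_n(e_1,\dots,e_k)=\mathbb E_{\mathcal T}\prod_{i=1}^k\big(1_{\{e_i\in\mathcal T\}}-\mathbb P(e_i\in\mathcal T)\big).
\]

\begin{corollary}
Assume (A) and (B). Let $e_1,\dots,e_k$ range over $E_K$, with $(z_i)=(e_i/n)$ in a compact set of $k$-tuples of distinct points of $D$. Almost surely,
\[
\frac{n^{kd}\,\mathrm{Cov}_n(e_1,\dots,e_k)}{c(e_1)\cdots c(e_k)}-\det\Big(1_{\{i\ne j\}}\,dg_D|_{(z_i,z_j)}\big(\theta(e_i),\theta(e_j)\big)\Big)_{i,j\le k}
\]
tends to zero in measure for the weights $n^{-kd}c(e_1)\cdots c(e_k)$. It tends to zero uniformly if $\G$ is planar or satisfies (H).
\end{corollary}

\begin{proof}
By~\cite{BP}, $\mathbb P(e_1,\dots,e_k\in\mathcal T)=\det(T_n(e_i,e_j))$. Centering the indicators removes the diagonal of this matrix. Apply Theorem~\ref{thm1} or Theorem~\ref{thm2} to each remaining entry.
\end{proof}

This extends~\cite[Theorem~2]{KW} to random networks. For $d=2$, a linear change of coordinates makes $a$ a multiple of the identity, and the limit is then conformally covariant.

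\section{Questions}\label{q}

\begin{enumerate}
\item Under (A) and (B) alone, does Theorem~\ref{thm1} remain true when $e$ is fixed and only $e'$ is averaged?
\item For nearest-neighbor conductances on $\Z^2$ with $\mathbb E(c+1/c)<\infty$, convergence is pointwise by Theorem~\ref{thm2}. For $d\ge3$, which moments of $c$ and $1/c$ are needed?
\end{enumerate}

\end{document}
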